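\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\begin{document}

\title{Multipartite Entanglement at the Transition of the Projective Transverse Field Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At its critical point, the projective transverse field Ising model produces genuine multipartite entanglement between distant spins. Its decay exponents are known; here we determine the full asymptotic law. For any number of spins or blocks of spins, the mean number of GHZ states that they share exclusively is a sum over all cycles through the parties, with weight $5\sqrt3/(8\pi)$, plus a sum over all paths through them, with weight $\sqrt3/(8\pi)$. The formula gives the dependence on every position, and on time for open chains. We derive it on the lattice from the conformal invariance of percolation. Each party contributes one amplitude, which we show to be $m^2/5$ for a wide block of $m$ spins and $3\sqrt3/(4\pi)$ for a single spin in continuous time. A transfer matrix calculation gives twice the latter value for the discrete-time circuit. Two spins at a large distance $r$ then form a Bell pair with probability $135\sqrt3/(32\pi^3r^4)$, and on the way to the steady state this probability overshoots by a universal factor of about $2.08$.
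\end{abstract}

\maketitle

\section{Introduction}

Monitored quantum circuits can undergo transitions that appear only in the entanglement of individual trajectories~\cite{Li2018,Skinner2019}. One of the simplest examples needs no unitary gates. In the \emph{projective transverse field Ising model} (PTIM), random measurements of $\sigma^x_i$ compete with random measurements of $\sigma^z_i\sigma^z_{i+1}$~\cite{Lang2020,Nahum2020,SangHsieh2021}. Lang and B\"uchler~\cite{Lang2020} used a map to bond percolation to characterize its critical point by two universal numbers. These are the prefactor $\tilde c=3\sqrt3\ln(2)/(2\pi)$ of the entanglement entropy and the exponent $\kappa=2/3$ of the mutual information of two spins.

The mutual information does not certify entanglement, since two spins that belong to a larger GHZ state are only classically correlated. Sang \emph{et al.}~\cite{Sang2021} showed that the entanglement of two spins decays much faster, as $r^{-4}$, and related it to the stress tensor. Allen and Witczak-Krempa~\cite{Allen2025} extended this to the genuine entanglement of $k$ parties and found the exponent $2k$. These exponents describe a common dilation of all distances. They do not give the prefactors, the time dependence, or the dependence on the individual positions, which conformal symmetry leaves open for $k\ge4$.

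In this paper, we obtain all three. The result, \cref{eq:main}, is an elementary formula for every $k$. Its two universal weights are rational multiples of $\tilde c/\ln2$. The only lattice-dependent input is one amplitude per party, and we compute it for single spins and for wide blocks.

The derivation builds on several known ideas. For two macroscopic intervals, the required cluster count follows from a formula of Hongler and Smirnov~\cite{Hongler2011}, predicted in Ref.~\cite{Simmons2007}. Sums over paths and cycles are familiar from Brownian excursions and loops~\cite{Friedrich2003,Lawler2004}. Their connection with the stress tensor and with cluster boundaries goes back to the theory of conformal restriction~\cite{Friedrich2003,Werner2008}. To pass from the continuum to single spins, we adapt the coupling method for arm events~\cite{Garban2013,Du2022,Camia2024}. Our contribution is to turn these ingredients into the entanglement law of the lattice circuit, with all constants fixed.

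\Cref{sec:model,sec:obs} define the circuit and the observable, and \cref{sec:results} states the results. In \cref{sec:perc} we reduce the lattice problem to a continuum problem, which we solve in \cref{sec:cft}. \Cref{sec:amp} treats the amplitude of a single spin. The coupling argument is given in Appendix~\ref{app:decoupling}.

\section{Model}
\label{sec:model}

A chain of $L$ spins starts in the state $|+\cdots+\rangle$. In each time step, $\sigma^z_x\sigma^z_{x+1}$ is measured on each edge with probability $q$, and then $\sigma^x_x$ is measured on each site with probability $q$. Unless stated otherwise we set $q=1/2$, which is the critical point of Ref.~\cite{Lang2020}. The limit $q\to0$ is the critical circuit in continuous time.

A trajectory defines a bond configuration on the square lattice in space-time. A horizontal edge is open if its $\sigma^z\sigma^z$ measurement took place. A vertical edge is open if its $\sigma^x$ measurement did not. For $q=1/2$ this is critical bond percolation. We call the sites at the time of observation the \emph{final row}, and the intersection of a cluster with this row its \emph{trace}. Up to single-spin Pauli operators, the wave function is a product of GHZ states, one on each nonempty trace~\cite{Lang2020,Sang2021}.

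We consider two space-time domains $\Omega$. An open chain at time $t$ corresponds to a rectangle, and we write $B$ for the boundary arc formed by the two walls and the initial row. A ring in its steady state corresponds to a semi-infinite cylinder, which is conformally a punctured disk; in this case $B$ is empty. The infinite chain is a limit of these geometries.

\section{Entanglement measures}
\label{sec:obs}

Let $A_1,\dots,A_k$ be disjoint blocks of $m_1,\dots,m_k$ contiguous spins at positions $x_1,\dots,x_k$. Following Ref.~\cite{Allen2025}, we define
\begin{equation}
E(A_1,\dots,A_k)
\end{equation}
as the mean number of clusters whose trace meets every block and lies in their union. It counts the GHZ states that the parties share among themselves and with no other spin.

For single spins, $E$ is the probability that they form one complete GHZ state. If they do not, their reduced state either factorizes or is a mixture of product states. The trajectory average of any measure of genuine multipartite entanglement is therefore $E$ times its value on the GHZ state. For $k=2$, $E$ is both the mean concurrence and the mean logarithmic negativity in bits.

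\section{Results}
\label{sec:results}

\subsection{General law}

Let $\Phi$ map $\Omega$ conformally to the upper half-plane, with $B$ sent to the negative real axis. For the cylinder, the puncture is filled in. For boundary points $x$ and $y$ define
\begin{equation}
H(x,y)=\frac{|\Phi'(x)\Phi'(y)|}{[\Phi(x)-\Phi(y)]^2},
\qquad
W(x)=\int_BH(u,x)\,du .
\end{equation}
On the final row $W=|\Phi'|/\Phi$ for the open chain, and $W=0$ for the ring. With $H_{ij}=H(x_i,x_j)$ and $W_i=W(x_i)$, we form the sums over cycles and over paths,
\begin{subequations}
\begin{align}
C_k&=\sum_{\sigma:\,\sigma_1=1}H_{\sigma_1\sigma_2}H_{\sigma_2\sigma_3}\cdots H_{\sigma_k\sigma_1},\\
D_k&=\sum_{\sigma}W_{\sigma_1}H_{\sigma_1\sigma_2}\cdots H_{\sigma_{k-1}\sigma_k}W_{\sigma_k},
\end{align}
\end{subequations}
where $\sigma$ runs over the permutations of $1,\dots,k$.

Our main result is that, for every $k\ge2$,
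\begin{equation}
E\simeq h\,a_{m_1}\cdots a_{m_k}\,\bigl(5\,C_k+D_k\bigr),
\qquad h=\frac{\sqrt3}{8\pi}.
\label{eq:main}
\end{equation}
Here $\simeq$ means that the ratio of the two sides tends to one when $L$, $t$ and the positions are scaled by a common large factor. The rescaled positions are distinct and lie away from the ends of the chain. The widths may stay fixed or grow as $o(L)$. The amplitudes $a_m>0$ depend only on the width, and
\begin{equation}
\lim_{m\to\infty}\frac{a_m}{m^2}=\frac15 .
\label{eq:block}
\end{equation}
Both equations also hold for the steady state of the ring in continuous time, with different values of $a_m$ at finite $m$. For a single spin we find
\begin{subequations}
\begin{align}
a_1&=\frac{3\sqrt3}{4\pi}&&\text{(continuous time)},\label{eq:a_cont}\\
a_1&=\frac{3\sqrt3}{2\pi}&&(q=1/2).\label{eq:a_disc}
\end{align}
\end{subequations}

We prove \cref{eq:main,eq:block,eq:a_cont} from results in the literature, which are stated in \cref{sec:known,sec:cont}. \Cref{eq:a_disc} also uses the finite-size scaling form of a transfer matrix eigenvalue. That form is standard, but we do not prove it, and nothing else depends on it except the numerical prefactor in \cref{eq:bell}.

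\subsection{Steady state}

On a ring, $H_{ij}=d_{ij}^{-2}$ with the chord distance $d_{ij}=(L/\pi)\sin(\pi|x_i-x_j|/L)$. For wide blocks, \cref{eq:main} becomes
\begin{equation}
E\simeq\frac{5\sqrt3}{8\pi}\prod_{j=1}^k\frac{m_j^2}{5}
\sum_{\sigma:\,\sigma_1=1}\frac{1}{d_{\sigma_1\sigma_2}^2\cdots d_{\sigma_k\sigma_1}^2}.
\end{equation}
This contains the exponents $2k$ of Refs.~\cite{Sang2021,Allen2025} and has no free parameter. For $k\ge4$ it is not a product of powers of the distances.

The pair entanglement determines all higher orders, since the amplitudes cancel in suitable ratios. For any three small blocks, for example,
\begin{equation}
\frac{E(A_1,A_2,A_3)}{\sqrt{E(A_1,A_2)E(A_2,A_3)E(A_3,A_1)}}
\to\frac{2}{\sqrt{5h}}\approx3.41 .
\end{equation}
For two spins at distance $r$ on the infinite chain, \cref{eq:a_disc} gives the Bell pair probability
\begin{equation}
E\simeq\frac{135\sqrt3}{32\pi^3}\,\frac1{r^4}.
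\label{eq:bell}
\end{equation}

\subsection{Time evolution}

For the infinite chain at time $t$, the domain is a strip. With $y=\pi r/(2t)$ we have $H=(\pi/2t)^2/\sinh^2y$ and $W=\pi/t$, so that
\begin{equation}
\frac{E(r,t)}{E(r,\infty)}\simeq y^4\,\frac{5+8\sinh^2y}{5\sinh^4y}.
\end{equation}
This universal function is exponentially small for $t\ll r$. It rises to about $2.08$ at $t\approx0.9\,r$ and approaches one from above. The excess comes from clusters that reach back to the initial row.

\section{Percolation}
\label{sec:perc}

\subsection{Known results}
\label{sec:known}

We use three facts about critical bond percolation on the square lattice.

\emph{(i) Scaling limit.} Interfaces in Jordan domains converge to $\mathrm{SLE}_6$, and the family of all cluster boundaries in the plane converges to $\mathrm{CLE}_6$~\cite{OpenAI2026}. The limit is thus the conformally invariant one known from the triangular lattice~\cite{Smirnov2001,Camia2006}. This carries over to the cylinder, because the limit in a domain is determined by the limits in its pieces~\cite{Schramm2011}. Numbers of macroscopic clusters have exponential tails, so their means converge too. Reference~\cite{OpenAI2026} is a recent preprint. It enters only here, where it supplies the conformal invariance that Ref.~\cite{Lang2020} took as given.

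\emph{(ii) Crossing clusters.} Let $I$ and $J$ be disjoint boundary arcs, and define their cross ratio $\lambda$ by
\begin{equation}
-\ln(1-\lambda)=\int_I\int_JH(u,v)\,du\,dv .
\label{eq:cross}
\end{equation}
If $\mathcal N$ clusters join the two arcs, then in the scaling limit $\langle\mathcal N\rangle-\Pr(\mathcal N\ge1)$ equals~\cite{Hongler2011}
\begin{equation}
\nu(\lambda)=2h\Bigl[\ln\frac1{1-\lambda}-\lambda\,{}_3F_2\bigl(1,1,\tfrac43;\tfrac53,2;\lambda\bigr)\Bigr].
\end{equation}
A dual cluster joins $I$ to $J$ and avoids the rest of the boundary exactly when it lies between two consecutive crossing clusters. There are $\max(\mathcal N-1,0)$ such dual clusters. By self-duality, $\nu$ is therefore the mean number of clusters that meet $I$ and $J$ and no other part of the boundary. We need only its two limits,
\begin{subequations}
\begin{align}
\nu(\lambda)&\simeq h\lambda^2/5&&(\lambda\to0),\label{eq:nu0}\\
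\nu(\lambda)&=-2h\ln(1-\lambda)+\mathrm{const}+o(1)&&(\lambda\to1).\label{eq:nu1}
\end{align}
\end{subequations}

\emph{(iii) Three arms.} Let $\Lambda_R$ be the half-box of radius $R$ around a point of the final row. Suppose that a cluster crosses $\Lambda_R\setminus\Lambda_r$ without touching that row. Then there are three arms, one open arm flanked by two dual ones. The probability of this event is bounded above and below by constant multiples of $(r/R)^2$, also when the arms must end in prescribed corridors. We use this estimate together with the separation property of arms, recalled in Appendix~\ref{app:decoupling}~\cite{Kesten1987,Nolin2008}.

\subsection{Local probes}

All our observables count clusters that meet some sets and avoid others. A \emph{probe} $P$ of radius $r$ at the point $x$ consists of a target inside $\Lambda_r(x)$ and a forbidden set that agrees with the final row outside $\Lambda_r(x)$. We use three kinds.
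\begin{itemize}
\item A \emph{block} $A$. The target is $A$, and the rest of the final row is forbidden.
\item A \emph{half-disk} $U_\rho$. The target is the set of sites within distance $\rho$ of $x$, and the whole final row is forbidden.
\item A \emph{step} $P_n$. The target is the site directly below $x$. The final row and the $n$ sites to the left of the target are forbidden.
\end{itemize}
Let $\Pi_P(R)$ be the probability that, inside $\Lambda_R$, some cluster joins the target to the outer boundary without touching the forbidden set. By (iii), $\Pi_P(R)$ is of order $(r/R)^2$. The constants are uniform over all blocks and half-disks, and may depend on $n$ for a step.

Now place probes $P_1',\dots,P_k'$ at points whose distances from each other and from $B$ are of order $L$. Let $X(P_1',\dots,P_k')$ be the mean number of clusters that meet every target and avoid all forbidden sites. We may also require that the clusters meet, or avoid, a given set at distance of order $L$ from the probes. For $k=1$ we always require that they meet such a set.

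In Appendix~\ref{app:decoupling} we show that the ratio of $\Pi_P(R)$ for two probes converges as $R\to\infty$. This defines amplitudes $a(P)>0$ up to a common factor. We also show the \emph{decoupling property}
\begin{equation}
X(P_1',\dots,P_k')=\bigl[Z+o(L^{-2k})\bigr]\prod_{j=1}^ka(P_j').
\label{eq:decouple}
\end{equation}
Here $Z$ depends on the geometry and on the distant condition, but not on the probes. The error term refers to the limit in which all radii are small compared with $L$. We can therefore compute $Z$ with macroscopic probes, for which the scaling limit applies, and then use it for single spins.

\subsection{Normalization}

The three-arm estimate shows that $a(U_\rho)$ is of order $\rho^2$. This still allows a slowly varying factor, which we exclude by translation invariance. As in Ref.~\cite{DKKMO}, we label each cluster by the leftmost of its highest sites.

Let $Q_P(R)$ be the mean number of clusters in the half-plane that meet the target of $P$, avoid its forbidden set, and leave $\Lambda_R$. For the infinite step $P_\infty$, this is the probability that a given site of the plane is the label of a cluster that reaches distance $R$ from it. Hence $R^2Q_{P_\infty}(R)$ is the mean number of such clusters with a label in an $R\times R$ square. By (i), it converges to a positive constant.

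A cluster counted for $P_n$ but not for $P_\infty$ contains a second site next to the final row, at some distance $d>n$ from the target. It then has three arms around both sites up to distance $d/3$. If $d<R/4$, it also has three arms from $2d$ to $R$. These regions are disjoint, so for $R\ge n$
\begin{align}
0&\le Q_{P_n}(R)-Q_{P_\infty}(R)\nonumber\\
&\le K\sum_{d>n}d^{-4}\min\{1,(d/R)^2\}\le\frac{K'}{nR^2},
\label{eq:step}
\end{align}
with constants $K$ and $K'$.

The amplitudes $a(P_n)$ are bounded below, because $\Pi_{P_n}\ge Q_{P_\infty}$. Apply \cref{eq:decouple} with $k=1$ to compare any probe $P$ with $P_n$, and let first $R$ and then $n$ grow. \Cref{eq:step} shows that $R^2Q_P(R)/a(P)$ tends to a probe-independent constant $c_0>0$ as $r/R\to0$.

For a half-disk this means that, for large $M$, $a(U_\rho)/\rho^2$ is close to $M^2Q_{U_\rho}(M\rho)/c_0$, uniformly in $\rho$. By (i), the latter converges as $\rho\to\infty$ at fixed $M$. Thus $a(U_\rho)/\rho^2$ converges, and we fix the common factor by
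\begin{equation}
\lim_{\rho\to\infty}a(U_\rho)/\rho^2=1 .
\label{eq:norm}
\end{equation}
The constant $a_m$ in \cref{eq:main} is the amplitude of a block of $m$ spins in this normalization.

\section{Conformal invariance at the critical point}
\label{sec:cft}

We now compute $Z$. All probes have sizes of order $\epsilon L$. We first let $L\to\infty$ and then $\epsilon\to0$.

\subsection{Clusters attached to an arc}

Let $\Gamma$ be a boundary arc. Remove a set $U$ from $\Omega$, away from $\Gamma$, such that $\Omega'=\Omega\setminus U$ is again a Jordan domain or a punctured one. Write $H'$ for its kernel. Let $f(\Gamma)$ be the mean number of clusters that meet both $\Gamma$ and $U$ and touch the boundary of $\Omega$ only in $\Gamma$. We claim that, in the scaling limit,
\begin{equation}
f(\Gamma)=h\int_\Gamma\int_\Gamma\bigl[H(u,v)-H'(u,v)\bigr]\,du\,dv .
\label{eq:arc}
\end{equation}

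Split $\Gamma$ into adjacent arcs $I$ and $J$. Then $f(\Gamma)-f(I)-f(J)$ counts those clusters that meet both. Insert a small forbidden gap between $I$ and $J$. The resulting error vanishes with the size of the gap, since the mean number of clusters joining the gap to $U$ does.

The bonds are independent, so the clusters of $\Omega$ that avoid $U$ are exactly the clusters of $\Omega'$ that avoid its new boundary. With the gap in place, the count is therefore $\nu(\lambda)-\nu(\lambda')$, where $\lambda'$ is the cross ratio in $\Omega'$. Both cross ratios tend to one as the gap closes. \Cref{eq:cross,eq:nu1} give
\begin{equation}
f(\Gamma)-f(I)-f(J)=2h\int_I\int_J(H-H')\,du\,dv .
\end{equation}

The right side of \cref{eq:arc} obeys the same relation. The difference of the two sides of \cref{eq:arc} is thus additive under subdivision of $\Gamma$. For a short arc of length $l$, both sides are $O(l^2)$, the left one by (iii). At each of the finitely many corners it suffices that both sides vanish with $l$. Subdividing $\Gamma$ into ever shorter arcs proves \cref{eq:arc}, including the existence of the limit.

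\subsection{Paths}

Take half-disks $U_1,\dots,U_k$ of radii $\rho_j$ at the points $x_j$. For $S\subset\{1,\dots,k\}$, let $H_S$ be the kernel of $\Omega$ with the half-disks $U_j$, $j\in S$, removed. By inclusion and exclusion, the mean number of clusters attached to $\Gamma$ that meet \emph{all} half-disks is
\begin{equation}
h\int_\Gamma\int_\Gamma\sum_S(-1)^{|S|}H_S(u,v)\,du\,dv .
\label{eq:incl}
\end{equation}

The kernel $H_S(u,v)$ is the mass of Brownian excursions from $u$ to $v$ that avoid the half-disks in $S$. The alternating sum is thus the mass of those that visit all of them. Its leading term is a standard computation~\cite{Friedrich2003}, which we recall.

Let $\psi$ be a positive harmonic function that vanishes on the boundary near $x$, with normal derivative $\psi'(x)$. In the half-plane, the mean of $\psi$ at the first visit to $U_\rho(x)$, for Brownian motion started at $z$ and killed on the boundary, is to leading order
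\begin{equation}
\rho^2\,\psi'(x)\,\frac{\operatorname{Im}z}{|z-x|^2}.
\end{equation}
Indeed, this function is harmonic, vanishes on the real axis, and matches $\psi'(x)\operatorname{Im}z$ on the half-circle. Its normal derivative at another boundary point $u$ is $\rho^2H(u,x)\psi'(x)$. By conformal covariance, the same holds in $\Omega$.

We apply this at the successive visits to the half-disks. Every additional visit costs another factor $O(\epsilon^2)$. Hence
\begin{multline}
\sum_S(-1)^{|S|}H_S(u,v)\simeq\prod_j\rho_j^2\\
\times\sum_\sigma H(u,x_{\sigma_1})H_{\sigma_1\sigma_2}\cdots H(x_{\sigma_k},v).
\label{eq:chain}
\end{multline}
For $\Gamma=B$, the integrals in \cref{eq:incl} produce two factors $W$. Comparing with \cref{eq:decouple,eq:norm}, we obtain
\begin{equation}
Z\simeq h\,D_k\qquad\text{for clusters that meet }B.
\label{eq:Zpath}
\end{equation}

\subsection{Cycles}

It remains to count the clusters that avoid $B$. We now let $\Gamma$ be a block $A$ of width $m$ at $x_1$ and place half-disks at $x_2,\dots,x_k$. Both ends of the chain in \cref{eq:chain} then sit at $x_1$, so that the path closes:
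\begin{equation}
X(A,U_2,\dots,U_k)\simeq h\,m^2\rho_2^2\cdots\rho_k^2\,C_k .
\label{eq:cycle}
\end{equation}
For $k=2$ this is $h\,m^2\rho_2^2H_{12}^2$. If we replace the half-disk by a second block $A'$ of width $m$, then $\lambda\simeq m^2H_{12}$, and \cref{eq:nu0} gives
\begin{equation}
X(A,A')\simeq\tfrac15\,h\,m^4H_{12}^2 .
\end{equation}
By decoupling, the ratio of these two counts is $a_m/a(U_{\rho_2})$. With \cref{eq:norm}, this proves \cref{eq:block}.

Dividing \cref{eq:cycle} by the amplitudes of its probes now yields
\begin{equation}
Z\simeq5h\,C_k\qquad\text{for clusters that avoid }B.
\label{eq:Zcycle}
\end{equation}
Finally, we insert \cref{eq:Zpath,eq:Zcycle} into \cref{eq:decouple}, with the blocks $A_j$ as probes. The sum of the two contributions is \cref{eq:main}.

The weights have a simple meaning in the $Q$-state Potts model at $Q=1$. There $10h$ is the derivative of the central charge with respect to $Q$, and $h$ is that of the dimension of the operator that changes the boundary condition~\cite{Kleban1998,Cardy2001}. The entropy prefactor of Ref.~\cite{Lang2020} is $\tilde c=12h\ln2$.

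\section{Amplitude of a single spin}
\label{sec:amp}

We determine $a_1$ from a finite-size correction. Let $s_L$ be the probability that a given spin $x$ is unentangled in the steady state of a ring. This is the event that $\{x\}$ is the trace of a cluster.

Let $\Omega'$ be the half-box of radius $L/4$ around $x$. Clusters that stay inside $\Omega'$ contribute equally to $s_L$ and $s_\infty$. For the others, decoupling lets us replace the spin by a block of width $m$. By \cref{eq:arc}, that block gives $h\,m^2(H-H')(x,x)$, so the spin gives $5h\,a_1(H-H')(x,x)$. The kernel $H'$ cancels between the ring and the half-plane. Since $(\pi/L)^2/\sin^2(\pi r/L)-r^{-2}\to\pi^2/(3L^2)$ for $r\to0$, we find
\begin{equation}
s_L-s_\infty\simeq\frac{5\sqrt3\,\pi}{24}\,\frac{a_1}{L^2}.
\label{eq:anomaly}
\end{equation}

\subsection{Continuous time}
\label{sec:cont}

In the Majorana representation, a state is a noncrossing pairing of $2L$ strands. Measurements of $\sigma^x_x$ and $\sigma^z_x\sigma^z_{x+1}$ act on it as Temperley-Lieb generators $e_x$ and $f_x$~\cite{Nahum2020,Sang2021}. For $q\to0$, all generators act at the same rate.

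The stationary law of this process equals the law of the boundary connections of critical bond percolation on a semi-infinite cylinder whose axis is a lattice diagonal~\cite{Romik2014}. Nothing in \cref{sec:perc,sec:cft} depends on the orientation of the final row. \Cref{eq:main,eq:block,eq:anomaly} therefore hold for this state, with the spacing of the boundary sites as the unit of length.

A theorem of Fonseca and Zinn-Justin~\cite{Fonseca2009,Romik2014} gives the probability that two adjacent strands are paired:
\begin{equation}
s_L=\frac{3(L^2+1)}{2(4L^2-1)}=\frac38+\frac{15}{8(4L^2-1)}.
\label{eq:FZJ}
\end{equation}
Comparison with \cref{eq:anomaly} proves \cref{eq:a_cont}. The Bell pair probability on the infinite chain then satisfies
\begin{equation}
r^4E\to\frac{135\sqrt3}{128\pi^3}\approx0.0589 .
\end{equation}

This can be tested independently. Bell pairs at distances $r=1$ and $r=2$ correspond to two and three nested arcs. Reference~\cite{Romik2014} lists the conjectured exact probabilities $59/1024$ and $7737/2^{21}$ for these patterns. They give $r^4E\approx0.0576$ and $0.0590$.

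\subsection{Discrete time}

For $q>0$ we obtain $s_L$ from commuting transfer matrices~\cite{Fonseca2009}. Define
\begin{equation}
w(\theta)=\frac{\sin\theta}{\sin(\theta+\pi/3)},\qquad q=w(\theta_0).
\end{equation}
Then $w'(0)=2/\sqrt3$ and $w'(\theta_0)=(2/\sqrt3)(1-q+q^2)$.

Let $V(\theta)$ add one row of $2L$ loop tiles, with probabilities that alternate between $w(\theta_0+\theta)$ and $w(\theta)$. At $\theta=0$ every second tile is deterministic. The row then reduces to a shift by one strand, followed by $\prod_xR_x$ with $R_x=1-q+q\,e_x$. By self-duality, $V(0)$ preserves the steady state. By the Yang-Baxter equation the matrices $V(\theta)$ commute, so all of them preserve it.

Flipping one of the deterministic tiles inserts $f_x$ between $R_{x+1}$ and $R_x$. Hence $V'(0)=GV(0)$ with
\begin{multline}
G=\sum_x\Bigl[w'(\theta_0)\,(e_x-1)R_x^{-1}\\
+w'(0)\,\bigl(R_xf_xR_x^{-1}-1\bigr)\Bigr].
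\end{multline}

Give each closed loop the weight $1+\eta$, keeping the tile probabilities fixed. The mean number $\ell_L(\theta)$ of loops closed per row is the derivative of the leading eigenvalue at $\eta=0$. Let $\langle\cdot\rangle$ denote the action on the steady state, followed by a sum over all pairings. At $\eta=0$, the operator $G$ annihilates both the steady state and this sum. Changes of the eigenvectors therefore drop out, and $\ell_L'(0)=\partial_\eta\langle G\rangle$.

The generator $e_x$ closes a loop with probability $s_L$, and $f_x$ closes one when $x$ and $x+1$ lie in the same cluster. By duality, the latter event has probability $s_L$ just before the $\sigma^x$ measurements. Both spins escape these with probability $(1-q)^2$. Neither generator closes a loop directly after the other. Thus
\begin{subequations}
\begin{gather}
\langle e_x\rangle=\langle f_xe_x\rangle=1+\eta\,s_L,\\
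\langle f_x\rangle=1+\eta\,(1-q)^2s_L .
\end{gather}
\end{subequations}
With $R_x^{-1}=[1-q\,e_x/(1+q\eta)]/(1-q)$, we get to first order in $\eta$
\begin{subequations}
\begin{align}
\langle(e_x-1)R_x^{-1}\rangle&=\eta\,\frac{s_L-q}{1-q},\\
\langle R_xf_xR_x^{-1}-1\rangle&=\eta\,\frac{(1-3q+q^2)s_L+q^2}{1-q}.
\end{align}
\end{subequations}
Adding the two terms gives the exact identity
\begin{equation}
\ell_L'(0)=\frac{2}{\sqrt3}\,L\,(1-q)\,(2s_L-q).
\label{eq:identity}
\end{equation}

We now use the finite-size scaling input mentioned in \cref{sec:results}. The scaling limit is isotropic when a tile with parameter $\theta$ is drawn as a rhombus with angle $3\theta$~\cite{Hansen2026}. For unit sides, the ring has circumference $2L\cos(3\theta_0/2)$ and a row has height $\sin(3\theta_0/2+3\theta)$. The numbers of clusters and of dual clusters each exceed their bulk value by $5\sqrt3/24$ per unit aspect ratio~\cite{Kleban1998}. This gives
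\begin{equation}
\ell_L(\theta)-L\ell_\infty(\theta)\simeq\frac{5\sqrt3}{12}\,
\frac{\sin(3\theta_0/2+3\theta)}{2L\cos(3\theta_0/2)},
\end{equation}
where $\ell_\infty$ is the bulk density per spin. As is customary, we take this expansion to be differentiable in $\theta$. \Cref{eq:identity} then yields
\begin{equation}
s_L-s_\infty\simeq\frac{15}{32\,(1-q)\,L^2}.
\label{eq:sq}
\end{equation}
For $q=1/2$, comparison with \cref{eq:anomaly} gives \cref{eq:a_disc}.

There are two checks on \cref{eq:sq}. First, its limit $q\to0$ reproduces the exact result~\eqref{eq:FZJ}. Second, we can compare it with small rings at $q=1/2$. The bulk density is $\ell_\infty(\theta)=g(\theta_0+\theta)+g(\theta)$, where $g$ is the number of loops per tile. Symmetry gives $g'(\pi/6)=0$, and \cref{eq:FZJ,eq:identity} at $q\to0$ give $g'(0)=\sqrt3/4$. Hence $s_\infty=5/8$ at $q=1/2$. The balance equations for $L=2,3,4$ can be solved by hand and give $s_L=4/5$, $28/39$ and $948/1393$. The corresponding values of $L^2(s_L-s_\infty)$ are $0.70$, $0.84$ and $0.89$, consistent with the limit $15/16\approx0.94$.

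\section{Summary and outlook}

We have determined the long-range entanglement of the critical PTIM for any number of parties. Clusters that avoid the walls and the initial state contribute a sum over cycles, and the remaining clusters contribute a sum over paths. Both weights are fixed by the constant that governs the entanglement entropy. In the steady state, the entanglement of $k$ parties is therefore a universal function of their pair entanglements. For wide blocks and for single spins we also obtained the absolute prefactors.

Some questions remain open. We have not bounded the rate of convergence in \cref{eq:main}, and a ring at finite time requires a separate treatment because its space-time is an annulus. A rigorous proof of \cref{eq:sq} would put \cref{eq:a_disc} on the same footing as our other results. It would also be interesting to know whether other measurement-induced transitions have equally simple relations between pair and multipartite entanglement.

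\appendix

\section{Decoupling of probes}
\label{app:decoupling}

We follow the coupling strategy of Refs.~\cite{Garban2013,Du2022}. Below, $c$ and $K$ denote positive constants that do not depend on the radii.

We need the \emph{separation property}~\cite{Kesten1987,Nolin2008}. For every $\delta>0$, the following holds outside a set of configurations of probability $\delta$ in a half-annulus of fixed aspect ratio. Every dual-open-dual triple of crossing arms can be prolonged through the neighboring half-annulus, inwards or outwards, into three prescribed corridors. The conditional probability of this prolongation is at least $c(\delta)>0$. Triples that enter the same corridors from opposite sides are joined with probability bounded below.

Define the \emph{state} at radius $\rho$ as the partition of the outer boundary of $\Lambda_\rho$ by the connections inside $\Lambda_\rho$. All classes connected to the forbidden set are merged into one forbidden class. Any other class is marked if it is connected to the target. The state is \emph{alive} if it has a marked class, which happens with probability $\Pi_P(\rho)$. The states form a Markov chain in $\rho$. Beyond the radius of the probe, the transition rule does not depend on the probe.

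Take two probes of radius at most $r$, and condition both chains on being alive at radius $R$. We show that the laws of their states at $R$ differ in total variation by an amount that vanishes with $r/R$.

\emph{Loss of memory.} With probability of order $M^{-2}$, a half-annulus of aspect ratio $M$ is crossed by a cluster that avoids the final row. A second such cluster requires a further disjoint arm, which costs an additional power of $M$ by Reimer's inequality. We can thus fix $M$ so that, with probability at least $c$, there is exactly one such cluster.

Let $\mathcal G$ be the set of configurations $\omega$ in $\Lambda_{16M\rho}\setminus\Lambda_{16\rho}$ with this property, whose arms can also be prolonged in both directions. By separation, $\Pr(\mathcal G)\ge c$. If $\omega\in\mathcal G$ and the state at $16M\rho$ is alive, then this state depends on $\omega$ alone. Indeed, the unique admissible crossing cluster carries the mark, and every other crossing cluster is forbidden. From that state, the chain survives to $R$ with probability at least $c(\rho/R)^2$.

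Call a state at radius $\rho$ \emph{viable} if it survives to $2\rho$ with probability at least $\delta$. By separation, its arms can then be led into the corridors and joined to any given $\omega\in\mathcal G$ with probability at least $c'(\delta)>0$. On the other hand, no state survives from $\rho$ to $R$ with probability above $K(\rho/R)^2$. For the conditioned chain started in a viable state, the law of the state at $16M\rho$ therefore dominates $c''(\delta)>0$ times a fixed law, namely the one induced by $\Pr(\,\cdot\,|\,\mathcal G)$. Two chains in viable states can thus be made equal at $16M\rho$ with probability at least $c''(\delta)$. Afterwards we keep them equal.

\emph{Most states are viable.} Under the conditioning, the state at $\rho$ fails to be viable with probability at most
\begin{equation}
\frac{\Pi_P(\rho)\,\delta\,K(\rho/R)^2}{\Pi_P(R)}\le K'\delta .
\end{equation}
Consider $N$ successive radii $r(16M)^i$, with $N$ of order $\ln(R/r)$. By Markov's inequality, both chains are viable at half of these radii or more, except with probability $4K'\delta$. The coupling therefore fails with probability at most
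\begin{equation}
4K'\delta+[1-c''(\delta)]^{N/2}.
\end{equation}
Choosing first $\delta$ small and then $N$ large proves the claim.

\emph{Amplitudes.} For $R'\ge2R$, the ratio $\Pi_P(R')/\Pi_P(R)$ is the average of a survival probability over the state at $R$. This probability is at most $K(R/R')^2$, and its average is at least $c(R/R')^2$. The ratio is thus the same for two probes up to a factor $1+o(1)$ as $r/R\to0$, uniformly in $R'$. Hence the ratio of $\Pi_P(R)$ for two probes converges, which defines $a(P)$. Moreover, $\Pi_P(R)/a(P)$ is of order $R^{-2}$ and independent of the probe up to a factor $1+o(1)$.

\emph{Several probes.} Choose $R$ as a small fixed fraction of $L$, so that the boxes $\Lambda_{2R}(x_j)$ are disjoint and miss the distant set. Every cluster counted by $X$ makes all $k$ states at radius $R$ alive, and these $k$ events are independent. Therefore
\begin{equation}
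X(P_1',\dots,P_k')=\bigl\langle\mathcal M\bigr\rangle\prod_j\Pi_{P_j'}(R),
\end{equation}
where $\mathcal M$ is the number of counted clusters and the average is conditioned on the $k$ events.

The number $\mathcal M$ is a function of the $k$ states and of the bonds outside the boxes $\Lambda_R(x_j)$. It is at most the number of disjoint open crossings of $\Lambda_{2R}(x_1)\setminus\Lambda_R(x_1)$, which is independent of the states and has bounded mean. Exchanging the probes therefore changes $\langle\mathcal M\rangle$ by at most a constant times the sum of the total variation distances. This proves \cref{eq:decouple}.

\begin{thebibliography}{99}
\bibitem{Li2018} Y. Li, X. Chen, and M. P. A. Fisher, Phys. Rev. B \textbf{98}, 205136 (2018).
\bibitem{Skinner2019} B. Skinner, J. Ruhman, and A. Nahum, Phys. Rev. X \textbf{9}, 031009 (2019).
\bibitem{Lang2020} N. Lang and H. P. B\"uchler, Phys. Rev. B \textbf{102}, 094204 (2020), arXiv:2006.09748.
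\bibitem{Nahum2020} A. Nahum and B. Skinner, Phys. Rev. Research \textbf{2}, 023288 (2020).
\bibitem{SangHsieh2021} S. Sang and T. H. Hsieh, Phys. Rev. Research \textbf{3}, 023200 (2021).
\bibitem{Sang2021} S. Sang, Y. Li, T. Zhou, X. Chen, T. H. Hsieh, and M. P. A. Fisher, PRX Quantum \textbf{2}, 030313 (2021), arXiv:2012.00031.
\bibitem{Allen2025} J. Allen and W. Witczak-Krempa, \emph{Spatial structure of multipartite entanglement at measurement induced phase transitions}, arXiv:2509.12109.
\bibitem{Hongler2011} C. Hongler and S. Smirnov, Probab. Theory Relat. Fields \textbf{151}, 735 (2011), arXiv:0909.4490, Proposition 1.
\bibitem{Simmons2007} J. J. H. Simmons, P. Kleban, and R. M. Ziff, J. Phys. A \textbf{40}, F771 (2007).
\bibitem{Friedrich2003} R. Friedrich and W. Werner, Commun. Math. Phys. \textbf{243}, 105 (2003).
\bibitem{Lawler2004} G. F. Lawler and W. Werner, Probab. Theory Relat. Fields \textbf{128}, 565 (2004).
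\bibitem{Werner2008} W. Werner, J. Am. Math. Soc. \textbf{21}, 137 (2008).
\bibitem{Garban2013} C. Garban, G. Pete, and O. Schramm, J. Am. Math. Soc. \textbf{26}, 939 (2013).
\bibitem{Du2022} H. Du, Y. Gao, X. Li, and Z. Zhuang, \emph{Sharp asymptotics for arm probabilities in critical planar percolation}, arXiv:2205.15901.
\bibitem{Camia2024} F. Camia and Y. Feng, \emph{Conformally covariant probabilities, operator product expansions, and logarithmic correlations in two-dimensional critical percolation}, arXiv:2407.04246.
\bibitem{OpenAI2026} OpenAI, \emph{Square-lattice FK interfaces and nested loops for $1\le q<4$}, preprint (23 September 2026), \url{https://github.com/openai/math}.
\bibitem{Smirnov2001} S. Smirnov, C. R. Acad. Sci. Paris, S\'er. I \textbf{333}, 239 (2001).
\bibitem{Camia2006} F. Camia and C. M. Newman, Commun. Math. Phys. \textbf{268}, 1 (2006).
\bibitem{Schramm2011} O. Schramm and S. Smirnov, Ann. Probab. \textbf{39}, 1768 (2011).
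\bibitem{Kesten1987} H. Kesten, Commun. Math. Phys. \textbf{109}, 109 (1987).
\bibitem{Nolin2008} P. Nolin, Electron. J. Probab. \textbf{13}, 1562 (2008).
\bibitem{DKKMO} H. Duminil-Copin, K. K. Kozlowski, D. Krachun, I. Manolescu, and M. Oulamara, \emph{Rotational invariance in critical planar lattice models}, arXiv:2012.11672.
\bibitem{Kleban1998} P. Kleban and R. M. Ziff, Phys. Rev. B \textbf{57}, R8075 (1998).
\bibitem{Cardy2001} J. Cardy, \emph{Conformal invariance and percolation}, arXiv:math-ph/0103018.
\bibitem{Romik2014} D. Romik, Commun. Math. Phys. \textbf{330}, 499 (2014), arXiv:1303.6341.
\bibitem{Fonseca2009} T. Fonseca and P. Zinn-Justin, J. Stat. Mech. (2009) P03025, arXiv:0901.1679.
\bibitem{Hansen2026} U. T. Hansen and I. Manolescu, \emph{Universality of large-scale geometry for critical random-cluster models}, arXiv:2611.00425.
\end{thebibliography}

\end{document}
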